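# How many particles does consensus-based optimization need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the original consensus-based optimization (CBO) algorithm with $N$ particles and a fixed step size. To reach accuracy $\varepsilon$, known global guarantees need $N$ at least exponential in a power of $1/\varepsilon$, or $N\gtrsim\varepsilon^{-d}$ for the best-particle version. We prove that $O(\log\log(1/\varepsilon))$ particles suffice under a two-sided growth condition, with no smoothness and for any compact set of minimizers. For the best-particle version this order is optimal. If the global minimizer is unique and nondegenerate, and the noise is below an explicit threshold, a number of particles independent of the accuracy suffices. The swarm then converges linearly to an $O(\alpha^{-1/2})$ neighbourhood of the minimizer and stays there forever, where $\alpha$ is the inverse temperature.

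## 1. Introduction

CBO [1] minimizes $f:\mathbb R^d\to\mathbb R$ by iterating
$$
X^i_{k+1}=X^i_k-\lambda\Delta t\,(X^i_k-v_k)+\sigma\sqrt{\Delta t}\,|X^i_k-v_k|\,\xi^i_k,\qquad i=1,\dots,N,
$$
where the $\xi^i_k$ are independent standard Gaussian vectors and
$$
v_k=\sum_i w^i_kX^i_k,\qquad w^i_k=\frac{e^{-\alpha f(X^i_k)}}{\sum_j e^{-\alpha f(X^j_k)}} .
$$
We also allow $\alpha=\infty$. Then $v_k$ is the best particle, with ties broken by index.

The noise vanishes at consensus, so a finite swarm can collapse at the wrong place. How many particles prevent this? Fornasier, Huang, Klemenc and Malaspina call the required number of particles a question "of utmost practical relevance" [7]. Bianchi, Dragomir and Priser ask to what neighbourhood of the minimizer the particles converge when $N,\alpha,\Delta t$ are fixed and $k\to\infty$ [8]. Both papers go on to analyze modified algorithms. We answer these questions for the original one.

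### 1.1. Best previous results

* **Mean-field bounds.** Fornasier, Klock and Riedl [3] proved global convergence in probability. Bonandin, Riedl and Veneruso [4] strengthened this to a mean-square error bound $C_{\rm NA}\Delta t+C_{\rm MFA}/N+Ce^{-ck\Delta t}$ on a finite horizon. The constants $C_{\rm NA},C_{\rm MFA}$ grow at least exponentially in $\alpha$, and $\alpha$ must be of order at least $\varepsilon^{-2}$ at a quadratic minimum (see [5]). The resulting requirements on $N$ and $1/\Delta t$ are at least exponential in $\varepsilon^{-2}$.
* **Direct bounds.** For $\alpha=\infty$, Byeon, Ha and Won [6] bound the success probability from below by the probability that an initial particle is already accurate. This requires $N\gtrsim\varepsilon^{-d}$. The recent finite-particle analysis of a decentralized scheme in [9] assumes that some particle visits a neighbourhood of the minimizer, and verifies this only for a simplified dynamics.
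* **Infinite horizon.** The error bounds of [10, 11] need initial data that are well prepared for the given $\alpha$. Uniform-in-time propagation of chaos [12] needs noise exponentially small in $\alpha$. The results of [7, 8, 13] concern modified dynamics whose noise does not vanish at consensus.

### 1.2. Results

Put $a=1-\lambda\Delta t$ and $b=\sigma\sqrt{\Delta t}$. We always assume
$$
0\le a<1,\qquad b>0,\qquad \rho:=(a^2+db^2)^{1/2}<1 .
$$
This is the discrete form of the usual condition $2\lambda>d\sigma^2$. The initial particles are i.i.d. with a law $\mu_0$ that has a bounded density and a finite second moment. Its support need not contain a minimizer.

The function $f$ is Borel, $\min f=0$, and $M=\operatorname{argmin}f$ is compact. Write $D(x)=\operatorname{dist}(x,M)$. We assume that for some $p,q,c_f,C_f>0$,
$$
c_f\,\omega(D(x))\le f(x)\le C_f\,\omega(D(x)),\qquad 
\omega(t)=\begin{cases}t^p,&t\le1,\\ t^q,&t\ge1.\end{cases}\tag{G}
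$$
Examples are the Rastrigin function and $(|x|^2-1)^2$. Condition (G) allows discontinuities and local minima at every scale.

Let
$$
r_k=\min_iD(X^i_k),\qquad \tau_\varepsilon=\inf\{k:r_k\le\varepsilon\}.
$$
By (G), the best point evaluated up to time $\tau_\varepsilon$ is within $O(\varepsilon)$ of $M$.

Throughout, $\varepsilon,\delta\in(0,1/3]$. Constants $c,C$ may depend on $f,\mu_0,d,a,b$. Unless stated otherwise, they do not depend on $N,\alpha,\varepsilon,\delta$.

**Theorem 1 (unique minimizer).** Let $M=\{x^*\}$ and $\rho'\in(\rho,1)$. There is $C$ such that, if
$$
N\ge C\Big(\log\log\frac1\varepsilon+\log\frac1\delta\Big)\tag{1}
$$
and $C\varepsilon^{-p}\log N\le\alpha\le\infty$, then with probability at least $1-\delta$,
$$
\tau_\varepsilon\le \frac{\log(1/(\varepsilon\delta))}{\log(1/\rho')}+C .
$$

For fixed $\delta$, CBO therefore needs $O(\log\frac1\varepsilon\,\log\log\frac1\varepsilon)$ evaluations of $f$.

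**Theorem 2 (any set of minimizers).** Let $M$ be any nonempty compact set. There is $C$ such that, if (1) holds and $\alpha=\infty$, then with probability at least $1-\delta$,
$$
\tau_\varepsilon\le C\log N\,\log\frac1{\varepsilon\delta}.
$$
If $f$ is continuous and the sets $\{f=u\}$, $u>0$, are Lebesgue null, the same holds for all $\alpha\ge\alpha_0(N,\varepsilon,\delta)$.

The mean-field analogue of Theorem 2 is false. For $f=(|x|^2-1)^2$ and symmetric $\mu_0$, the mean-field consensus point is always $0$, so the mean-field law converges to $\delta_0$ for every finite $\alpha$.

**Theorem 3 (fixed swarm, infinite horizon).** Let $M=\{x^*\}$. Suppose $f$ is $C^2$ near $x^*$, and $\nabla^2f(x^*)$ is positive definite with condition number $\chi$. Assume
$$
\chi db^2<a(1-a),\quad\text{that is,}\quad \chi d\sigma^2<\lambda(1-\lambda\Delta t).
$$
There is $C$ such that for every $N\ge C\log(1/\delta)$ there is $C'=C'(N,\delta)$ with the following property. For every $\alpha\in[C',\infty]$, with probability at least $1-\delta$, the particles converge to a common limit and
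$$
\max_i|X^i_k-x^*|\le C'\big(e^{-k/C'}+\alpha^{-1/2}\big)\qquad\text{for all }k\ge C'.
$$

**Theorem 4 (lower bound).** Assume $db^2\le a(1-a)$. There is a locally Lipschitz $f$ satisfying (G) with $M=\{0\}$ and $p=q=2$ such that, for $\alpha=\infty$ and all $N\ge2$,
$$
\mathbb P(\tau_\varepsilon<\infty)\le \frac{e^{CN}}{\log(1/\varepsilon)} .
$$
The same bound holds for $\limsup_{\alpha\to\infty}\mathbb P(\tau_\varepsilon\le T)$, for every $T$.

For this $f$ and $\alpha=\infty$, the least swarm that reaches accuracy $\varepsilon$ with probability $2/3$ thus has size $\Theta(\log\log(1/\varepsilon))$.

**Scope.** These results determine the dependence on the accuracy. The constants are large, and we make no claim about their dependence on $d$ or $\Delta t$. Condition (G) is stronger than the one-sided condition of [3, 4] and excludes bounded $f$. We do not treat anisotropic noise.

### 1.3. Method and credit

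Our use of level sets resembles an idea of Carrillo, Jin, Zhang and Zhu [2], who extend the quantitative Laplace principle of [3] to constrained problems. When the landscape is not a valley around one point, they split the Gibbs mass along the level sets of an auxiliary function. Their model case is the squared distance to a set, which they handle through parallel sets. The resulting estimate concerns the landscape alone and is independent of the dynamics.

We work with the level sets of $D$ and the finite swarm. Lemma 5 gives a dynamics-free inequality, which is all that our main estimate, Proposition 8, uses about $f$ and $\alpha$. We then compare the masses of nested parallel sets $\{D\le t\}$. These comparisons are scale invariant, and they replace the usual lower bound on the mass near $x^*$, which decays exponentially in time. We do not use the forcing term of [2].

The principle behind Section 5, that the spread must grow where $f$ is nearly linear, is familiar from evolution strategies [14] and particle swarms [15].

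## 2. Tools

Write $\mathbb E_k,\mathbb P_k$ for conditioning on the past up to time $k$, and set
$$
\ell^i_k=|X^i_k-v_k|,\qquad \ell_k^{\max}=\max_i\ell^i_k,\qquad D_k=D(v_k),\qquad J_k=|v_{k+1}-v_k|,
$$
$$
W_k^2=\frac1N\sum_i(\ell^i_k)^2,\qquad \widetilde W_k^2=\frac1N\sum_i|X^i_{k+1}-v_k|^2 .
$$
Given the past, the points $X^i_{k+1}=v_k+a(X^i_k-v_k)+b\ell^i_k\xi^i_k$ are independent, and
$$
\mathbb E_k\widetilde W_k^2=\rho^2W_k^2.\tag{2}
$$
By induction, the particles are almost surely distinct at all times.

We often use the maximal inequality: a nonnegative supermartingale ever exceeds $1/\delta$ times its initial value with probability at most $\delta$. Except in Section 6, we assume $N\ge32$.

### 2.1. A level-set Laplace principle

Let $\nu=\min(p,q)$, so that $\omega(ut)\ge u^\nu\omega(t)$ for $u\ge1$. Fix $K\ge2$ with $c_fK^\nu\ge2C_f$. Then
$$
D(y)\ge KD(x)\quad\Longrightarrow\quad f(y)\ge2f(x).\tag{3}
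$$
In particular, $D_k\le Kr_k$ when $\alpha=\infty$.

**Lemma 5.** If $\alpha c_f\,\omega(\varepsilon/2)\ge2(\log N+1/\nu)$, then $\sum_iw^i_kD(X^i_k)\le Kr_k+\varepsilon$.

*Proof.* Particles in $\{D\le\max(Kr_k,\varepsilon/2)\}$ contribute at most $Kr_k+\varepsilon/2$ in total. Any other particle $x$ has $D(x)=u\varepsilon/2$ with $u\ge1$. Comparing it with the particle nearest to $M$ and using (3), its weight is at most
$$
e^{-\alpha f(x)/2}\le e^{-u^\nu(\log N+1/\nu)}\le \frac1{Nu}.
$$
So it contributes at most $\varepsilon/(2N)$. ∎

If $M$ is a point, $D$ is convex. Hence, in the setting of Theorem 1, and for every $M$ when $\alpha=\infty$,
$$
D_k\le K_1r_k\quad\text{for all }k<\tau_\varepsilon,\qquad K_1:=K+1.\tag{4}
$$

### 2.2. One Gaussian step

**Lemma 6.** Let $\ell=|x-v|>0$ and $y_0=v+a(x-v)$. Let $g$ be the density of $Y=y_0+b\ell\xi$.

(a) For all $z$ and $u>0$, $\ \mathbb P\big(|Y-z|\le u\max(\ell,|x-z|)\big)\le Cu^d$.

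(b) Let $t>0$, $\kappa\in(0,1]$ and $|y'-v|\le2t$. If $\ell\ge\kappa t$ or $|y-v|\ge4t$, then $g(y)\le C_\kappa g(y')$.

(c) If $t=D(v)>0$, then
$$
\mathbb P\big(D(Y)\le Kt,\ |Y-v|\ge5t\big)\le C\,\mathbb P\big(D(Y)\le t/K\big).
$$

*Proof.* (a) If $|x-z|\le4\ell$, use $g\le C\ell^{-d}$. Otherwise we may assume $u\le1/4$. The ball is then at distance at least $|x-z|/2$ from $y_0$, and we use $g(y)\le C|y-y_0|^{-d}$.

(b) If $\ell\ge\kappa t$, then $|y'-y_0|\le(1+2/\kappa)\ell$, so $g(y')\ge c_\kappa\sup g$. Otherwise $\ell<t$, and $|y'-y_0|\le3t\le|y-y_0|$.

(c) Let $P^*=\mathbb P(D(Y)\le t/K)$, and let $z\in M$ be nearest to $v$.

If $\ell\le t$, the left side is at most
$$
\mathbb P(b\ell|\xi|\ge4t)\le Ce^{-9t^2/(2b^2\ell^2)}.
$$
This is at most $CP^*$, because $B(z,t/K)\subset B(y_0,3t)$.

If $\ell>t$, the same ball gives $P^*\ge c(t/\ell)^d$. Therefore
$$
\mathbb P(|Y-y_0|>\ell^2/t)=\mathbb P(b|\xi|>\ell/t)\le CP^* .
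$$
For the remaining part, take a maximal $t$-separated set $\{z_j\}\subset M$. The open balls $B(z_j,t/K)$ are disjoint and lie in $\{D\le t/K\}$. The concentric closed balls of radius $(K+1)t$ cover $\{D\le Kt\}$. On each larger ball that meets $\bar B(y_0,\ell^2/t)$, the oscillation of $\log g$ is at most $Ct(\ell^2/t+t)/\ell^2\le C$. So its probability is at most $C$ times that of the smaller ball. Sum over $j$. ∎

Apply (a) to a particle with $\ell^i_k=\ell^{\max}_k$, conditionally on the new position of another particle $j$. Since $2\ell^{\max}_{k+1}\ge|X^i_{k+1}-X^j_{k+1}|$, we obtain a constant $C_0=C_0(d,a,b)\ge1$ with
$$
\mathbb E_k\big(\ell^{\max}_k/\ell^{\max}_{k+1}\big)^{1/2}\le C_0.\tag{5}
$$

### 2.3. Clusters

**Lemma 7.** Let $Y_1,\dots,Y_n$, $n\le N$, be independent points of a Euclidean space. Suppose $\mathbb P(|Y_i-y|\le2t)\le e^{-96}$ for all $i,y$. With probability at least $1-e^{-N}$, every closed ball of radius $t$ contains fewer than $N/16$ of them.

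*Proof.* Otherwise some $Y_j$ has at least $N/32$ others within distance $2t$. Condition on $Y_j$ and sum over $j$ and over subsets. The probability is at most $N2^Ne^{-3N}\le e^{-N}$. ∎

If $\ell^i_k>0$, then $\log|X^i_{k+1}-v_k|$ is conditionally a translate of $\log|ae_1+b\xi|$. The density of the latter at $\log t$ is at most $Ct^de^{-(t-a)^2/(2b^2)}$, which is bounded. Moreover, if $|y-z|\le\kappa_0|z-v_k|$ with $z\ne v_k$ and $\kappa_0\le1/2$, then $\log|y-v_k|$ is within $2\kappa_0$ of $\log|z-v_k|$.

Lemma 7 on the line therefore gives $\kappa_0=\kappa_0(d,a,b)\in(0,1/2]$ and events $\mathcal S_k$, determined by time $k+1$, with $\mathbb P_k(\mathcal S_k)\ge1-e^{-N}$, on which
$$
\#\{i:|X^i_{k+1}-z|\le\kappa_0|z-v_k|\}<N/16\qquad\text{for every }z\ne v_k.\tag{6}
$$

## 3. Premature consensus is exponentially unlikely

**Proposition 8.** Assume (4) and write $\tau=\tau_\varepsilon$. For $\vartheta>0$ let
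$$
\zeta=\inf\{k\ge1:\ k<\tau,\ D_k>\vartheta W_k\}.
$$
Then $\mathbb P(\zeta\le T)\le CT^2e^{-cN}$ for all $T\ge1$, where $c,C$ may depend on $\vartheta$.

*Proof.* Choose $R_0$ with $\mu_0(D\le R_0)\ge1/2$. Fix $\kappa\le\kappa_0/3$ so small that Lemma 7 applies to the initial particles with radius $\kappa K_1R_0$.

Call particle $i$ *stuck* at time $k$ if $\ell^i_k<\kappa D_k$, and *free* otherwise. Let $n_k$ be the number of stuck particles. Since $\mathbb P(r_0>R_0)\le2^{-N}$,
$$
\mathbb P(\tau>0,\ n_0\ge N/16)\le2^{-N}+e^{-N}.
$$

**Step 1: few particles are stuck.** The idea is that a particle that can join the stuck group has a comparable chance of landing much nearer to $M$, and such a landing disperses the group. Put
$$
\Omega_k=\{k<\tau,\ n_0<N/16\}\cap\mathcal S_0\cap\dots\cap\mathcal S_{k-1}.
$$
On $\Omega_{k+1}$ there are two cases.

*Case $J_k\ge D_k/2$.* Then $D_{k+1}\le3J_k$, so stuck particles satisfy $\ell^i_{k+1}<\kappa_0J_k$. By (6), $n_{k+1}<N/16$. This is trivial if $J_k=0$.

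*Case $J_k<D_k/2$.* Then $D_k/2<D_{k+1}<3D_k/2$. Every particle stuck at time $k+1$ lies in $B=B(v_k,D_k)$. By (4), no particle at time $k+1$ lies in $B'=B(z,D_k/(2K_1))$, where $z\in M$ is nearest to $v_k$. So for any $\gamma>0$,
$$
e^{\gamma n_{k+1}}\le e^{\gamma n_k}\prod_{i\text{ free at time }k}\mathbf 1\{X^i_{k+1}\notin B'\}\,e^{\gamma\mathbf 1\{X^i_{k+1}\in B\}}.
$$
For a free particle, Lemma 6(b) with $t=D_k$ gives
$$
\mathbb P_k(X^i_{k+1}\in B)\le C_1\mathbb P_k(X^i_{k+1}\in B').
$$
Choose $e^\gamma=1+1/C_1$. Each factor in the product then has conditional mean at most
$$
1-\mathbb P_k(X^i_{k+1}\in B')+(e^\gamma-1)\mathbb P_k(X^i_{k+1}\in B)\le1 .
$$

The factors are conditionally independent. Combining the two cases,
$$
\mathbb E[e^{\gamma n_{k+1}};\Omega_{k+1}]\le\mathbb E[e^{\gamma n_k};\Omega_k]+e^{\gamma N/16}.
$$
Hence $\mathbb E[e^{\gamma n_k};\Omega_k]\le(k+1)e^{\gamma N/16}$. Markov's inequality and the bounds for $n_0$ and the $\mathcal S_j$ give
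$$
\mathbb P(k<\tau,\ n_k>N/8)\le C(k+1)e^{-cN}.\tag{7}
$$

**Step 2: if few are stuck, the next consensus point is accurate.** Condition on a past with $n_k\le N/8$. Call the $\lceil N/8\rceil$ free particles with the smallest $\ell^i_k$ *scouts*. Let $t$ be the largest $\ell^i_k$ of a scout. It is positive because the particles are distinct.

Let $R=2/\vartheta$. The other free particles have $\ell^i_k\ge t$. By Lemmas 6(a) and 7, there is a constant $\eta>0$ such that, with probability at least $1-e^{-N}$, fewer than $N/16$ of them land in any one ball of radius $RK_1\eta t$.

Each scout has $D_k\le\ell^i_k/\kappa$. So it lands within $\eta\ell^i_k\le\eta t$ of $M$ with probability bounded below by a positive constant. Thus $r_{k+1}\le\eta t$ with probability at least $1-e^{-cN}$.

Suppose both events occur and $k+1<\tau$. Then $D_{k+1}\le K_1\eta t$. The number of particles with $\ell^i_{k+1}\le RD_{k+1}$ is therefore at most
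$$
N/8+\lceil N/8\rceil+N/16\le N/2 .
$$
Hence $W_{k+1}\ge RD_{k+1}/\sqrt2\ge D_{k+1}/\vartheta$.

With (7), this gives $\mathbb P(\zeta=k+1)\le C(k+1)e^{-cN}$. Sum over $k<T$. ∎

## 4. Proofs of Theorems 1 and 2

### Proof of Theorem 1

Take $x^*=0$ and let $S_k^2=N^{-1}\sum_i|X^i_k|^2$. Then
$$
S_{k+1}\le\widetilde W_k+D_k,\qquad W_k\le S_k+D_k .
$$
Choose $\vartheta\in(0,1)$ with $(\rho+\vartheta)/(1-\vartheta)\le\rho'$. For $1\le k<\tau\wedge\zeta$ we have $D_k\le\vartheta W_k$. By (2),
$$
(\mathbb E_kS_{k+1}^2)^{1/2}\le(\rho+\vartheta)W_k\le\rho'S_k .
$$
On $\{\tau>0\}$ we have $D_0\le K_1S_0$, so $\mathbb E[S_1^2;\tau>0]\le C$. By induction,
$$
\mathbb E[S_k^2;\ k\le\tau\wedge\zeta]\le C\rho'^{\,2k}.\tag{8}
$$
Since $S_T\ge r_T>\varepsilon$ on $\{\tau>T\}$,
$$
\mathbb P(\tau>T)\le C\rho'^{\,2T}\varepsilon^{-2}+CT^2e^{-cN}.
$$
For the stated horizon the first term is at most $\delta/2$. Under (1), so is the second. ∎

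### Proof of Theorem 2

Let $\alpha=\infty$. The best particle does not move, so $f(v_k)$ is nonincreasing. The new difficulty is that $v_k$ can jump along $M$. Put
$$
I_k=\mathbf 1\{J_k\ge5D_k\},\qquad \Sigma_k=\sum_{j<k}I_j .
$$

**Long jumps are few.** Let $k<\tau$. By (3), $I_k=1$ requires a particle to land in $\{D\le KD_k\}$ at distance at least $5D_k$ from $v_k$. Also by (3), a particle landing in $\{D\le D_k/K\}$ at least halves $f(v_k)$.

Let $\pi_i$ be the conditional probability that particle $i$ lands in the latter set. By Lemma 6(c),
$$
\mathbb P_k(I_k=1)\le C\min\Big(1,\sum_i\pi_i\Big)\le C\Big(1-\prod_i(1-\pi_i)\Big)\le C\,\mathbb P_k\big(f(v_{k+1})\le\tfrac12f(v_k)\big).
$$
For a small constant $\gamma>0$ it follows that
$$
\mathbb E_k\Big[e^{\gamma I_k}\frac{f(v_{k+1})}{f(v_k)}\Big]\le1-\tfrac12\mathbb P_k\big(f(v_{k+1})\le\tfrac12f(v_k)\big)+(e^\gamma-1)\mathbb P_k(I_k=1)\le1 .
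$$
So $e^{\gamma\Sigma_k}f(v_k)$, stopped at $\tau$, is a supermartingale given the initial configuration.

We have $f(v_0)\le C$ with probability at least $1-2^{-N}$, and $f(v_T)\ge c_f\varepsilon^p$ on $\{\tau>T\}$. Taking $n=C\log(1/(\varepsilon\delta))$, we get for every $T$
$$
\mathbb P(\tau>T,\ \Sigma_T>n)\le\delta/3 .
$$

**The swarm contracts between long jumps.** We have $W_{k+1}\le\widetilde W_k+J_k$. Also $J_k\le\sqrt N\,\widetilde W_k$, because $v_{k+1}$ is a particle. Choose $\vartheta$ with $\rho'':=\rho+5\vartheta<1$. For $1\le k<\tau\wedge\zeta$,
$$
W_{k+1}\le(2\sqrt N)^{I_k}\big(\widetilde W_k+5\vartheta W_k\big).
$$
Moreover $\mathbb EW_1\le CN$, since $W_1\le2\sqrt N\,\widetilde W_0$ and $W_0\le2\max_i|X^i_0|$. By (2),
$$
\mathbb E\big[(2\sqrt N)^{-\Sigma_T}W_T;\ T<\tau\wedge\zeta\big]\le CN\rho''^{\,T}.
$$
On this event $W_T\ge D_T\ge r_T>\varepsilon$. Therefore
$$
\mathbb P(\tau>T)\le\delta/3+CN\rho''^{\,T}(2\sqrt N)^n\varepsilon^{-1}+CT^2e^{-cN}.
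$$
For $T=\lceil C\log N\log(1/(\varepsilon\delta))\rceil$ and $N$ as in (1), this is at most $\delta$.

**Large finite $\alpha$.** Use the same initial data and noise for all $\alpha$. If the positive level sets of $f$ are null, then at $\alpha=\infty$ the best particle is almost surely unique whenever $r_k>0$. If $f$ is also continuous, induction on $k$ shows that almost surely
$$
X^i_k(\alpha)\to X^i_k(\infty)\quad\text{as }\alpha\to\infty,\tag{9}
$$
up to and including the first time the limit process has $r_k=0$. Apply the result for $\alpha=\infty$ with $\varepsilon/2$ and $\delta/2$. ∎

## 5. Proof of Theorem 3

Near a nondegenerate minimizer, a swarm that has contracted too early spreads out again. We first prove this for a strongly convex function. Let $F_k=N^{-1}\sum_if(X^i_k)$.

**Proposition 9.** Let $f\in C^2(\mathbb R^d)$ have minimum $f(0)=0$ and satisfy $mI\preceq\nabla^2f\preceq LI$, where $Ldb^2<ma(1-a)$. Start from a deterministic configuration.

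(i) $F_k$ is a supermartingale. If $\alpha<\infty$, the particles almost surely converge to a common limit.

(ii) There is $N_0$ such that for $N\ge N_0$ and $h,\delta>0$ there is $C'$ with the following property. If $F_0\le1$, $\ell_0^{\max}\ge h$ and $\alpha\in[C',\infty]$, then with probability at least $1-4\delta$,
$$
F_k\le C'(e^{-k/C'}+\alpha^{-1})\qquad\text{for all }k .
$$

*Proof.* By convexity,
$$
f(v_k)\le\sum_iw^i_kf(X^i_k)\le\min\Big\{F_k,\ \min_if(X^i_k)+\frac{\log N}\alpha\Big\}.\tag{10}
$$
The first bound on the sum holds because the weights decrease with $f$. The second holds because their entropy is at most $\log N$.

**Step 1: proof of (i).** Strong convexity and smoothness give
$$
\mathbb E_kf(X^i_{k+1})\le af(X^i_k)+(1-a)f(v_k)-\tfrac12\big(ma(1-a)-Ldb^2\big)(\ell^i_k)^2 .
$$
With (10), this yields
$$
\mathbb E_kF_{k+1}\le F_k-cW_k^2.\tag{11}
$$
So almost surely the particles stay bounded and $W_k\to0$. For $\alpha<\infty$ this implies $\max_i|Nw^i_k-1|\to0$.

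Let $\bar X_k$ and $U_k$ be the empirical mean and variance. Then
$$
W_k^2=U_k+|v_k-\bar X_k|^2\le\big(1+\max_i|Nw^i_k-1|^2\big)U_k .
$$
So almost surely $W_k^2\le U_k/\rho$ for all large $k$. Whenever this inequality holds, $\mathbb E_kU_{k+1}\le\rho^2W_k^2\le\rho U_k$.

If $E_n$ is the event that it holds for all $k\ge n$, then $\mathbb E[U_k;E_n]\le\rho^{k-n}\mathbb EU_n$. Hence $W_k$ almost surely decays geometrically. The increments $|X^i_{k+1}-X^i_k|\le(1+b|\xi^i_k|)\ell^i_k$ are then summable, which proves (i).

**Step 2: a narrow swarm expands.** Let $\ell_k^{\rm med}$ be the $\lceil N/2\rceil$-th largest of the $\ell^i_k$. For a constant $\Lambda\ge1$ chosen below, define the *spread*
$$
s_k=\max\big(\ell^{\rm med}_k,\ \ell^{\max}_k/\Lambda\big).
$$
Call step $k$ *narrow* if $s_k\le\kappa\sqrt{F_k}$, and *wide* otherwise. The constant $\kappa$ is chosen last. Put $c_0=m/\sqrt L$.

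We claim that there are $\gamma,c_1>0$ and $N_0$ such that, for $N\ge N_0$,
$$
\mathbb E_k(s_k/s_{k+1})^\gamma\le1-c_1\quad\text{at narrow steps with }c_0\alpha s_k\sqrt{F_k}\ge\log N.\tag{12}
$$

Set $H=3+2/\kappa_0$. At a narrow step,
$$
\ell^{\max}_k\le\Lambda\kappa\sqrt{F_k},\qquad F_k\le\tfrac L2(|v_k|+\ell^{\max}_k)^2 .
$$
So for small $\kappa$, the number $G=|\nabla f(v_k)|\ge m|v_k|$ satisfies
$$
G\ge c_0\sqrt{F_k},\qquad L(H+1)^2\ell^{\max}_k\le2G .
$$

Say that a particle with $\ell^i_k\ge s_k$ *succeeds* if it lands within $\ell^i_k$ of the point $v_k-H\ell^i_k\nabla f(v_k)/G$. This has conditional probability at least $p_0=p_0(d,a,b)>0$. By Taylor's formula, success implies
$$
f(X^i_{k+1})\le f(v_k)-(H-2)G\ell^i_k .
$$
By convexity, (10) and the hypothesis in (12),
$$
f(v_k)-GJ_k\le f(v_{k+1})\le f(v_k)-(H-2)G\ell^i_k+Gs_k .
$$
Thus $J_k\ge(H-3)\ell^i_k$. If $\mathcal S_k$ also occurs, (6) gives
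$$
s_{k+1}\ge\ell^{\rm med}_{k+1}\ge\kappa_0J_k\ge2\ell^i_k.\tag{13}
$$

Let $Q=\ell^{\max}_k/\ell^{\max}_{k+1}$ and $\gamma\le1/4$. By (5) and Hölder's inequality, $\mathbb E_k[Q^\gamma;E]\le C_0^{2\gamma}\mathbb P_k(E)^{1-2\gamma}$ for every event $E$.

*Case $s_k=\ell^{\max}_k/\Lambda$.* Here $s_k/s_{k+1}\le Q$. Apply (13) to the farthest particle. If $e^{-N}\le p_0/2$, we get
$$
\mathbb E_k(s_k/s_{k+1})^\gamma\le(2\Lambda)^{-\gamma}+C_0^{2\gamma}(1-p_0/2)^{1-2\gamma}.
$$
Choose $\gamma$ so that the second term is at most $1-p_0/4$. Then choose $\Lambda$ so that the first is at most $p_0/8$.

*Case $s_k=\ell^{\rm med}_k$.* Here $s_k/s_{k+1}\le\Lambda Q$, and at least $N/2$ particles can succeed. Hence
$$
\mathbb E_k(s_k/s_{k+1})^\gamma\le2^{-\gamma}+\Lambda^\gamma C_0^{2\gamma}\big((1-p_0)^{N/2}+e^{-N}\big)^{1-2\gamma}.
$$
For large $N_0$ this is at most $(1+2^{-\gamma})/2$. This proves (12).

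From now on constants may depend on $N,h,\delta$, but not on $\alpha$. The bound $s_k/s_{k+1}\le\Lambda Q$ always holds, and $W_k^2\ge s_k^2/N$. So (5) and (11) give, at wide steps,
$$
\mathbb E_k(s_k/s_{k+1})^\gamma\le C_2,\qquad \mathbb E_kF_{k+1}\le(1-c_2)F_k.\tag{14}
$$

**Step 3: the weights keep resolving the swarm.** For a large constant $B$ and $\alpha\ge B^2$, put
$$
\eta=B\alpha^{-1/2},\qquad s_*=\frac{\eta\log N}{c_0B^2},\qquad \theta=\inf\{k:F_k\le\eta^2\text{ or }s_k\le s_*\}.
$$
Then (12) applies at every narrow step before $\theta$. If $\alpha=\infty$, then $\theta=\infty$ almost surely, so let $\alpha<\infty$ in this step.

The function $\psi(x)=-(x+\eta^2)^{-\gamma/2}$ is concave and increasing, with values in $[-\eta^{-\gamma},0]$. So $\psi(F_k)$ is a supermartingale. At a wide step before $\theta$, its conditional mean decreases by at least $c_2F_k\psi'(F_k)\ge cF_k^{-\gamma/2}$. Summing,
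$$
\mathbb E\sum_{k<\theta,\ k\text{ wide}}F_k^{-\gamma/2}\le C\eta^{-\gamma}.
$$
At wide steps, $s_k^{-\gamma}\le\kappa^{-\gamma}F_k^{-\gamma/2}$. By (12) and (14),
$$
\mathbb Es_{k\wedge\theta}^{-\gamma}\le s_0^{-\gamma}+C\eta^{-\gamma}\le C\eta^{-\gamma}.
$$
The constant does not depend on $B$. Therefore
$$
\mathbb P(\theta<\infty,\ s_\theta\le s_*)\le C(s_*/\eta)^\gamma\le CB^{-2\gamma}.
$$
Fix $B$ so that this is at most $\delta$. If instead $F_\theta\le\eta^2$, apply the maximal inequality from time $\theta$. Outside an event of total probability $2\delta$, we get $F_k\le\eta^2/\delta$ for all $k\ge\theta$.

**Step 4: the rate before $\theta$.** Let $u_k$ be the number of wide steps before time $k$. By (11), (12) and (14), the processes
$$
F_k(1-c_2)^{-u_k}\qquad\text{and}\qquad s_k^{-\gamma}C_2^{-u_k}(1-c_1)^{-(k-u_k)},
$$
stopped at $\theta$, are nonnegative supermartingales. With probability at least $1-2\delta$, both stay below a constant.

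The first bound gives $s_k\le C\sqrt{F_k}\le C$. The second then gives $u_k\ge k/C-C$. Inserting this in the first yields $F_k\le Ce^{-k/C}$ for $k\le\theta$. Together with Step 3, this proves (ii). ∎

### Completion of the proof

Take $x^*=0$. Choose $m>0$ below and $L$ above the spectrum of $\nabla^2f(0)$, with $Ldb^2<ma(1-a)$. Cut off the second-order Taylor remainder of $f$ at a small scale. This gives $\tilde f\in C^2(\mathbb R^d)$ with $mI\preceq\nabla^2\tilde f\preceq LI$ and $\tilde f=f$ on a ball $B(0,R_1)$.

Let $k_0=\lceil C\log(N/\delta)\rceil$. Lemma 6(a), (5) and the bounded initial density give, uniformly in $\alpha$,
$$
\mathbb E|X^i_k|^{-1/2}+\mathbb E(\ell^{\max}_k)^{-1/2}\le C^{k+1}.
$$
So there are $\varepsilon_1,h>0$, depending on $N$ and $\delta$ but not on $\alpha$, such that with probability at least $1-\delta$,
$$
\tau_{\varepsilon_1}>k_0\qquad\text{and}\qquad \ell^{\max}_{k_0}\ge h .
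$$

Take $\alpha\ge C\varepsilon_1^{-p}\log N$, so that Proposition 8 and (8) apply with $\varepsilon=\varepsilon_1$. For $N\ge C\log(1/\delta)$ we have $\mathbb P(\zeta\le k_0)\le\delta$. By (8) and the choice of $k_0$, with probability at least $1-3\delta$ we have both $\ell^{\max}_{k_0}\ge h$ and $S_{k_0}^2\le c\delta/N$. Here $c$ is chosen so small that all particles then lie in $B(0,R_1)$ and
$$
\frac1N\sum_i\tilde f(X^i_{k_0})\le\min\Big(1,\frac{\delta mR_1^2}{2N}\Big).
$$

From time $k_0$, run the algorithm for $\tilde f$ with the same noise. By Proposition 9(i) and the maximal inequality, a particle ever leaves $B(0,R_1)$ with conditional probability at most $\delta$. If none does, the two runs coincide forever.

Proposition 9 and the inequality $\max_i|X^i_k|^2\le2NF_k/m$ now give the theorem with probability at least $1-8\delta$. For $\alpha=\infty$, convergence to a common limit follows from the bound itself. Replace $\delta$ by $\delta/8$. ∎

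## 6. Proof of Theorem 4

We construct a function with ridges and narrow wells at every scale. Crossing a ridge takes a long step, and a long step risks ending in a well.

### The function

Let
$$
\varphi(x)=|x|^2e^{3\sin(2\pi\log|x|)},\qquad\varphi(0)=0 .
$$
Let $Z\subset\mathbb R^d\setminus\{0\}$ be maximal subject to $|z-z'|\ge\max(|z|,|z'|)/100$ for distinct $z,z'\in Z$. It is locally finite away from $0$, and every $x\ne0$ is within $|x|/99$ of $Z$.

Fix $u\le1/1000$ so small that $\varphi$ varies by a factor less than $2$ on each of the disjoint balls $B_z=\bar B(z,4u|z|)$. With $\beta=e^{-3}/4$, set
$$
\varphi_z(x)=\beta|z|^2+e^3u^{-2}|x-z|^2,\qquad f=\min\Big(\varphi,\ \inf_{z\in Z}\varphi_z\Big).
$$
If $\varphi_z(x)\le\varphi(x)$, then $|x-z|\le u|x|\le2u|z|$. It follows that $f$ is locally Lipschitz and
$$
0.98\,\beta|x|^2\le f(x)\le e^3|x|^2.\tag{15}
$$
Each level set of $f$ lies in a countable union of spheres and points. So almost surely no two particles ever tie.

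Define the *cage* $C_z$ and its *core* $Q_z$ by
$$
C_z=\{\varphi_z<\min\nolimits_{B_z}\varphi\},\qquad Q_z=\{\varphi_z\le1.05\,\beta|z|^2\}.
$$
Both are balls centred at $z$, with $Q_z\subset C_z\subset B(z,u|z|)$, and $Q_z$ has radius $c|z|$. We have $f=\varphi_z$ on $C_z$, and $f\ge\varphi/2$ outside all cages.

Let $\alpha=\infty$. A *visit* begins at time $k$ if $v_k$ lies in a cage and either $k=0$ or $v_{k-1}$ lies outside that cage. Let $V$ be the total number of visits.

### Step 1: $\mathbb EV\le e^{CN}$

It suffices to show that each visit lasts forever with conditional probability at least $e^{-CN}$. Suppose $v_k\in C_z$, and put
$$
t=u|z|,\qquad R(y)=|y-z|/t,\qquad A=\{y\notin C_z:f(y)\le f(v_k)\}.
$$
Then $A\subset\{4<R\le C\}$, and no particle is in $A$ at time $k$.

Until a particle enters $A$, the best particle $v$ lies in $C_z$ and is the particle nearest to $z$. The next position $Y$ of a particle at $x$, with $\ell=|x-v|$, then satisfies
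$$
\mathbb E|Y-z|^2=a|x-z|^2+(1-a)|v-z|^2-\big(a(1-a)-db^2\big)\ell^2\le|x-z|^2.\tag{16}
$$

For a constant $\eta\le1/4$ chosen below, define
$$
h_1=(1-R^2/16)_+,\qquad h_2=\eta\big(1+(1+R)^{-1/2}\big)\mathbf 1_{A^c},\qquad h=\max(h_1,h_2).
$$
Then $h=0$ on $A$ and $\eta\le h\le1$ off $A$. We claim that $\mathbb Eh(Y)\ge h(x)$.

If $h(x)=h_1(x)$, this follows from (16) and Jensen's inequality. Otherwise $R=R(x)>2$, and $(R-1)t\le\ell\le(R+1)t$. Hence $\mathbb ER(Y)\le1+\rho(R+1)$, and $\mathbb P(Y\in A)\le CR^{-d}$ by Lemma 6(a). By Jensen's inequality,
$$
\mathbb Eh_2(Y)\ge\eta\big(1+(3+\rho R)^{-1/2}-CR^{-d}\big).
$$
Since $\rho<1$ and $d>1/2$, this is at least $h_2(x)$ for $R\ge R_2$, where $R_2$ does not depend on $\eta$. For $2<R<R_2$ we have $\mathbb Eh_1(Y)\ge c>0$, and we choose $\eta\le c/2$. This proves the claim.

By conditional independence, the product $\prod_ih(X^i_j)$, $j\ge k$, stopped when a particle enters $A$, is a submartingale with values in $[0,1]$. It starts at a value at least $\eta^N$ and vanishes on entry. So no particle ever enters $A$ with probability at least $\eta^N$.

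### Step 2: long steps are paid for by visits

Call step $k$ a *leap* if $J_k\ge|v_k|/4$. Set
$$
\Gamma_k=\mathbf 1\{\text{step }k\text{ is a leap}\}\Big(1+\log_+\frac{|v_k|}{|v_{k+1}|}\Big).
$$
Let $t=|v_k|/16$ and $x=15v_k/16$, and choose $z\in Z$ within $|x|/99$ of $x$. Then
$$
Q_z\subset\bar B(v_k,2t),\qquad v_k\notin C_z,\qquad f\le0.95\,\beta|v_k|^2\ \text{ on }Q_z .
$$

In a leap, the new best particle lands in $E=\{y:|y-v_k|\ge4t,\ |y|\le K|v_k|\}$. By Lemma 6(b), the conditional density of $X^i_{k+1}$ on $E$ is at most $C|v_k|^{-d}\,\mathbb P_k(X^i_{k+1}\in Q_z)$. Since $\log|y|$ is locally integrable,
$$
\mathbb E_k\Gamma_k\le C\sum_i\mathbb P_k(X^i_{k+1}\in Q_z).
$$

Each particle lands in the half-space $\{y:\langle y-v_k,v_k\rangle\ge0\}$ with probability at least $\mathbb P(b\xi_1\ge a)>0$. By (15), $f\ge0.98\,\beta|v_k|^2$ on this half-space. So if particle $i$ lands in $Q_z$ and all others land in the half-space, a visit begins. Therefore
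$$
\mathbb E_k\Gamma_k\le e^{CN}\,\mathbb P_k(\text{a visit begins at time }k+1).
$$
By Step 1, $\mathbb E\sum_k\Gamma_k\le e^{CN}$.

### Step 3: short steps cannot cross a ridge

Consider a stretch of time with no leaps during which $v_k$ is outside all cages. Each step changes $\log|v_k|$ by at most $\log(4/3)<1/3$.

Suppose $\log|v_k|$ fell by more than $2$ during the stretch. It would then visit an interval $I$ of length $1/3$ on which $\sin(2\pi\,\cdot)\le-1/2$, at some time $j$. At a later time $j'$ it would visit $I-1/2$, on which $\sin(2\pi\,\cdot)\ge1/2$. This gives
$$
\log\varphi(v_{j'})-\log\varphi(v_j)\ge3-2\cdot\tfrac56>\log2 .
$$
But $\varphi(v_{j'})\le2f(v_{j'})\le2f(v_j)\le2\varphi(v_j)$, a contradiction.

### Conclusion

Cut the trajectory of $v_k$ at leaps, at entries into cages and at exits from cages. At most $2V$ of these cutting steps are not leaps, and each of those lowers $\log|v_k|$ by at most $1/3$. Between cuts, $v_k$ either stays in one cage or moves as in Step 3, so $\log|v_k|$ falls by at most $2$. Hence
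$$
\sup_k\log\frac{|v_0|}{|v_k|}\le C\Big(1+V+\sum_k\Gamma_k\Big).
$$
Also $r_k\ge|v_k|/K$ and $\mathbb E\log_+(1/|v_0|)\le CN$. By Steps 1 and 2,
$$
\mathbb E\log_+\frac1{\inf_kr_k}\le e^{CN}.
$$
Markov's inequality gives the bound for $\alpha=\infty$. The statement for $\alpha\to\infty$ follows from (9). ∎
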